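\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\Fp}{\bar{\mathbb F}_p}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\picl}{\operatorname{Pic}^{\rm loc}}
\newcommand{\picls}{\operatorname{\mathbf{Pic}}^{\rm loc}}
\newcommand{\piclo}{\operatorname{\mathbf{Pic}}^{\rm loc-\circ}}
\newcommand{\piclt}{\operatorname{\mathbf{Pic}}^{\rm loc-\tau}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ext}{\operatorname{Ext}}

\begin{document}

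\title{Trace ideals and local Picard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The line bundles on the punctured spectrum of a local ring $\OO_{x,X}$ form
its {\it local Picard group} $\picl(x,X)$. This note deals with two questions
about these groups, both taken from Koll\'ar's paper \cite{Kol14}.

\begin{ques}[Pull-back]\label{q.pull}
How much of $\picl(x,X)$ is lost on a finite cover of $X$, or on a complete
intersection through $x$?
\end{ques}

\begin{ques}[Algebraic equivalence]\label{q.tau}
Which elements of $\picl(x,X)$ have a power that can be deformed to the
trivial bundle?
\end{ques}

We study them under the hypotheses of \cite{Kol14}.

\begin{condition}\label{cond}
The scheme $X$ is $S_2$, of pure dimension $\geq 3$ and essentially of finite
type over a field $k$. The closed subscheme $x\subset X$ has dimension $0$.
(As in \cite[Sec.2]{Kol14}, the ground field is chosen so that $x$ is finite
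over it.)
\end{condition}

In this setting Boutot \cite{Bou78} constructed the {\it local Picard scheme}
$\picls(x,X)$; see Definition \ref{pic.defn}. We write $\piclo(x,X)$ for its
identity component and $\piclt(x,X)$ for the subgroup of points that have a
positive power in $\piclo(x,X)$. Our purpose is to give a short proof of
Koll\'ar's answer to Question \ref{q.pull}.

\begin{thm}\cite[Thm.4]{Kol14}\label{main.thm}
Let $\pi:Y\to X$ be a finite morphism such that $(x,X)$ and
$(y:=\pi^{-1}(x),Y)$ both satisfy Condition \ref{cond}. Suppose that there is
a complete intersection $x\subset Z\subset X$ of dimension $\geq 3$ whose
support lies in $\pi(Y)$. Then the pull-back
$r^X_Y:\picls(x,X)\to\picls(y,Y)$ satisfies
$$
(r^X_Y)^{-1}\piclt(y,Y)=\piclt(x,X).
$$
\end{thm}

\begin{say}[Earlier work]
For projective schemes the corresponding result is due to Kleiman
\cite[p.305]{Kle66}. In the local case, Grothendieck showed that restriction to
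a Cartier divisor is injective when $\depth_xX\geq 4$ \cite[XI.3.16]{SGA2}.
Stronger forms were conjectured in \cite{Kol13}. For normal $X$ of dimension
$\geq 4$, Bhatt and de~Jong proved that the kernel is $p^\infty$-torsion in
characteristic $p$, and that it is trivial in characteristic $0$ if
$\depth_xX\geq 3$ \cite{BdJ14}.

There are now direct proofs of injectivity for $\depth_xX\geq 3$; see
\cite[Tag 0F2B]{Sta} and \cite[Sec.2.9]{Kol23}. Under that hypothesis
$\piclo(x,X)$ is trivial, so Question \ref{q.tau} does not come up. For
Theorem \ref{main.thm} itself I know of no proof other than the original one.
\end{say}

Our proof rests on an answer to Question \ref{q.tau}. Let $(A,\m)$ be the
Henselization of $\OO_{x,X}$ and $U$ its punctured spectrum. The
{\it trace ideal} $\tr(L)$ of a line bundle $L$ on $U$ is the image of
$$
H^0(U,L)\otimes_A H^0(U,L^{-1})\to H^0(U,\OO_U)=A.
$$

\begin{thm}\label{bdd.thm}
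Let $(x,X)$ be as in Condition \ref{cond}, with $k$ algebraically closed and
$x$ a single point. For a subset $\Sigma\subset\pic(U)$ the following are
equivalent.
\begin{enumerate}
\item $\Sigma$ lies in finitely many connected components of $\picls(x,X)$.
\item There is an $N$ such that $\m^N\subset\tr(L)$ for every $L\in\Sigma$.
\end{enumerate}
In particular, $L\in\piclt(x,X)$ iff a fixed power of $\m$ is contained in
$\tr(L^i)$ for infinitely many $i$.
\end{thm}

For example, if $L$ generates the local Picard group of the ordinary 3-fold
node then $\tr(L^i)=\m^{|i|}$.

We also use a Lefschetz theorem for a fixed thickening of a divisor.

\begin{thm}\label{thick.thm}
Let $(A,\m)$ be a complete, Noetherian, local ring that is $S_2$ and of pure
dimension $\geq 4$. Let $U$ be its punctured spectrum, $t\in\m$ a
non-zerodivisor and $U_n:=(t^n=0)\subset U$. Then there is an $n$ such that
$\pic(U)\to\pic(U_n)$ is injective.
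\end{thm}

The injectivity of $\pic(U)\to\varprojlim\pic(U_n)$ is in
\cite[Sec.1.1]{BdJ14}. The point here is that one $n$ works for all line
bundles.

\section{Outline of the proof}

As in \cite{Kol14}, we treat $\Fp$ first and then lift to other fields. There
are 3 parts.
\begin{itemize}
\item Over $\Fp$, a line bundle that is torsion on $Y$ is torsion on $X$. For
divisors this follows from Theorem \ref{thick.thm}, which is proved by counting
lengths in Section \ref{thick.sec}. For finite surjections we take norms and
glue along conductors; see Section \ref{ff.sec}.
\item Line bundles with bounded trace ideals are given by rank 1 matrices of
bounded size. This leads to Theorem \ref{bdd.thm} in Section \ref{bdd.sec}.
\item In a family over a DVR, the line bundles that are trivial on the special
fiber have bounded trace ideals on the generic fiber. This is another length
count, given in Section \ref{lift.sec}.
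\end{itemize}

\begin{say}[Comparison with the original proof]
The last two parts replace the construction of an approximate relative Picard
scheme in \cite[Secs.6--9]{Kol14}. Thus we need no deformation or obstruction
theory, no openness of universality and no generic freeness for local
cohomology. The first part replaces \cite{BdJ14}, which relies on the
Hochster--Huneke theorem on absolute integral closures, as well as the use of
quotients by finite equivalence relations and of Seifert bundles.

Besides Boutot's theorem, without which Theorem \ref{main.thm} cannot be
stated, we use local duality, routine spreading out and the two classical
results recalled as Theorems \ref{finite.thm}--\ref{elkik.thm}. The further
results of \cite{Kol14} on the group structure of the kernels are not discussed
here.
\end{say}

\begin{say}[Sources of the methods]
The comparison of the kernel and cokernel of $t$ on $H^1$, and the use of local
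duality for $H^2$, are adapted from the depth 3 arguments in
\cite[Tag 0F2B]{Sta} and \cite[Sec.2.9]{Kol23}. Gluing sections over $\Fp$
after passing to a power is a method of Keel \cite{Kee99}. The idea that $S_2$
lets one ignore the small components of $Y\times_XY$ is from
\cite[Sec.5]{Kol14}. Ultrapowers are used to make approximation theorems
uniform in \cite{BDLD79}.
\end{say}

\section{Local Picard schemes and trace ideals}

\begin{defn}[Local Picard scheme]\label{pic.defn}
Assume Condition \ref{cond}. Let $A$ be the Henselization of $X$ along $x$,
$\m$ its Jacobson radical and $U:=\spec A\setminus V(\m)$. For an $A$-algebra
$B$ set $U_B:=U\times_{\spec A}\spec B$. For a $k$-algebra $R$ let $A_R$ be the
Henselization of $A\otimes_kR$ along $\m\otimes_kR$.

By \cite[Thm.1.ii]{Bou78}, the \'etale sheaf associated to
$R\mapsto\pic(U_{A_R})$ is represented by a group scheme $\picls(x,X)$, locally
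of finite type over $k$. Its connected components are therefore of finite type.
By construction, it commutes with extensions of $k$, and it is the product of
the local Picard schemes at the points of $x$.

Now let $k$ be algebraically closed and $x$ a single point. Then
$\picls(x,X)(k)=\pic(U)$. A {\it family} over a finite type $k$-scheme
$T=\spec R$ is a line bundle $M$ on $U_{A_R}$. A point $\lambda\in T(k)$ gives
a map $A_R\to A$, hence a member $M_\lambda\in\pic(U)$. We use 3 facts.
\begin{enumerate}
\item If $T$ is connected, all the $M_\lambda$ lie in one component of
$\picls(x,X)$.
\item Every $L\in\piclo(x,X)(k)$ is of the form
$M_{\lambda}\otimes M_{\lambda'}^{-1}$ for a family over an integral $T$.
\item If $k=\Fp$ then $\piclo(x,X)(k)$ is a torsion group.
\end{enumerate}
The first is clear and the last holds for every group scheme of finite type
over $\Fp$. For (2), take a family over an integral $T$ that is \'etale over
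$\red\piclo(x,X)$. The image of $T$ is open and dense, so it meets its own
translate by $L$.
\end{defn}

\begin{defn}[Trace ideal]\label{tr.defn}
Let $B$ be a ring, $J$ a finitely generated ideal and
$W:=\spec B\setminus V(J)$. Assume that $H^0(W,\OO_W)=B$. For a line bundle $L$
on $W$, let $\tr(L)\subset B$ be the ideal generated by the products $ss'$,
where $s\in H^0(W,L)$ and $s'\in H^0(W,L^{-1})$.
\begin{enumerate}
\item $\tr(L)$ contains a power of $J$, since $L$ and $L^{-1}$ are globally
generated on the quasi-affine scheme $W$.
\item If $B$ is local then $L$ is trivial iff $\tr(L)=B$, since both say that
some $ss'$ is a unit.
\item The assumption on $W$ and the formation of $\tr(L)$ are preserved by flat
base change $B\to B'$, since $H^0$ commutes with it.
\end{enumerate}
\end{defn}

We need the following cases of Grothendieck's finiteness theorem and of Elkik's
algebraization theorem.

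\begin{thm}\cite[VIII.2.3]{SGA2}\label{finite.thm}
Let $B$ be a quotient of a regular local ring. Assume that $B$ is $S_2$ and
pure dimensional. Let $W\subset\spec B$ be the complement of a closed subset of
codimension $\geq 3$ and $L$ a line bundle on $W$. Then $H^1(W,L)$ is a finite
$B$-module.\qed
\end{thm}

Note that this module is supported on $\spec B\setminus W$.

\begin{thm}\cite[Thm.3]{Elk73}\label{elkik.thm}
Let $B$ be a Noetherian, Henselian, local ring with completion $\hat B$. Every
line bundle on the punctured spectrum of $\hat B$ is the pull-back of a line
bundle on the punctured spectrum of $B$.\qed
\end{thm}

\section{Restriction to thickened divisors}\label{thick.sec}

The length of a module $G$ is denoted by $\ell(G)$ and the kernel of $t:G\to G$
by $G[t]$. In this section $A,t,U,U_n$ are as in Theorem \ref{thick.thm},
except that in the first lemma we allow $d:=\dim A\geq 3$.

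For a line bundle $L$ on $U$ and $b\geq 0$ there is a commutative diagram with
exact rows
$$
\begin{array}{ccccccccc}
0&\to&L&\stackrel{t^{n+b}}{\longrightarrow}&L&\to&L|_{U_{n+b}}&\to&0\\
&&{\scriptstyle t^b}\downarrow\ \ &&\|&&\downarrow\\
0&\to&L&\stackrel{t^{n}}{\longrightarrow}&L&\to&L|_{U_n}&\to&0.
\end{array}
\eqno{(*)}
$$

\begin{lem}\label{lift.lem}
Assume that $d\geq 3$.
\begin{enumerate}
\item $H^1(U,L)$ has finite length.
\item If $t^aH^1(U,L)=0$ and $s\in H^0(U_{a+1},L)$, then $s|_{U_1}$ lifts to
$U$.
\item $U_1$ is connected (cf.\ \cite[XIII.2.1]{SGA2}).
\end{enumerate}
\end{lem}

Proof. Theorem \ref{finite.thm} gives (1). By $(*)$, the obstruction to lifting
$s|_{U_1}$ is $t^a$ times the obstruction to lifting $s$, which proves (2). An
idempotent on $U_1$ extends to every $U_n$, so by (1--2) it is the restriction
of some $g\in A$. Either $g$ or $1-g$ is a unit, so the idempotent is $1$ or
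$0$.\qed

\begin{say}[Proof of Theorem \ref{thick.thm}]\label{thick.pf}
The idea is that $H^2(U,L)$ has the same size for all $L$ away from the closed
point. Therefore the cohomology of the $U_n$ controls $H^1(U,L)$.

\medskip
{\it Step 1} (The size of $H^2$). Write $A$ as a quotient of a complete regular
local ring $P$ of dimension $\nu$ and extend $L$ to a finite $A$-module $M$. By
local duality, the Matlis dual of $H^2(U,L)=H^3_\m(M)$ is the finite $A$-module
$$
E(L):=\ext_P^{\nu-3}(M,P).
$$
For $\pp\in U$ we have $M_\pp\cong A_\pp$. Thus
$E(L)_\pp\cong E(\OO_U)_\pp$, and the Matlis dual of this module is
$H^{3-\delta}_\pp(A_\pp)$ where $\delta=\dim A/\pp$. If $\delta\geq 2$ then
$3-\delta<\min\{2,d-\delta\}\leq\depth A_\pp$, so it is zero. Hence
$\dim E(L)\leq 1$.

In particular, only finitely many $\pp\in U_1$ are in the support of
$E(\OO_U)$, and the corresponding $E(\OO_U)_\pp$ have finite length. Fix $b$
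such that $t^b$ kills all of them and set $G(L):=t^bE(L)$. Then the support of
$G(L)$ is disjoint from $U_1$ for every $L$. By \cite[A.2.7]{Ful98},
$$
\ell\bigl(G(L)/t^nG(L)\bigr)=n\mu+\ell\bigl(G(L)[t^n]\bigr),
\eqno{(\ref{thick.pf}.1)}
$$
where $\mu:=\sum_\pp\ell\bigl(G(L)_\pp\bigr)\cdot\ell\bigl(A/(\pp,t)\bigr)$ and
we sum over the $\pp\in U$ in the support of $G(L)$. The number $\mu$ does not
depend on $L$.

\medskip
{\it Step 2} (Bounding $H^1$). Let $I_n(L)$ be the image of
$H^1(U_{n+b},L)\to H^1(U_n,L)$. The cohomology sequences of $(*)$ give an exact
sequence
$$
0\to H^1(U,L)/t^nH^1(U,L)\to I_n(L)\to\bigl(t^bH^2(U,L)\bigr)[t^n]\to 0.
$$
The last term is Matlis dual to $G(L)/t^nG(L)$, so (\ref{thick.pf}.1) gives
$$
\ell\bigl(I_n(L)\bigr)-n\mu=
\ell\bigl(H^1(U,L)/t^nH^1(U,L)\bigr)+\ell\bigl(G(L)[t^n]\bigr).
\eqno{(\ref{thick.pf}.2)}
$$
For $L=\OO_U$ and every $n$, the right hand side is at most
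$$
a:=\ell\bigl(H^1(U,\OO_U)\bigr)+\ell\bigl(H^0_\m(G(\OO_U))\bigr).
$$
Take $n=a+1$ and assume that $L$ is trivial on $U_{n+b}$. Then
$I_n(L)\cong I_n(\OO_U)$, so $H^1(U,L)/t^{a+1}H^1(U,L)$ has length $\leq a$ by
(\ref{thick.pf}.2). Thus $t^iH^1(U,L)=t^{i+1}H^1(U,L)$ for some $i\leq a$, and
$t^aH^1(U,L)=0$ by Nakayama's lemma. The same holds for $L^{-1}$.

\medskip
{\it Step 3} (Lifting a generator). Let $s$ be a generator of $L$ on $U_{n+b}$.
By (\ref{lift.lem}.2), $s|_{U_1}$ and $s^{-1}|_{U_1}$ lift to sections of $L$
and $L^{-1}$ on $U$. Their product $g\in A$ restricts to $1$ on
$U_1\neq\emptyset$. So $1-g\in\m$ and $g$ is a unit. Thus $L$ is trivial.\qed
\end{say}

\section{Torsion line bundles over $\Fp$}\label{ff.sec}

In this section $X=\spec A$, where $(A,\m)$ is a complete, Noetherian, local
$\Fp$-algebra with residue field $\Fp$. For a finite $X$-scheme $W$, let
$W^\circ\subset W$ be the complement of the closed points. We prove the
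following form of Theorem \ref{main.thm}.

\begin{thm}\label{ff.thm}
Let $X$ be $S_2$ and of pure dimension $d$. Let $Z=(f_1=\cdots=f_c=0)$ have
dimension $d-c\geq 3$, and let $Y\to X$ be a finite morphism whose image
contains the support of $Z$. If $L\in\pic(X^\circ)$ becomes torsion on
$Y^\circ$ then $L$ is torsion.
\end{thm}

\begin{say}[Nilpotents]\label{frob.say}
Let $L$ be a line bundle on an ${\mathbb F}_p$-scheme, and $e$ a generator of
$L$ modulo a nilpotent ideal. For a large power $q$ of $p$, the $q$th powers of
the local lifts of $e$ agree. So $e^q$ lifts to a generator of $L^q$.
\end{say}

\begin{say}[Valuations]
Let $W$ be finite over $X$ and $w$ a closed point of $W^\circ$. The closure of
$w$ is the spectrum of a complete local domain of dimension 1, whose
normalization is a DVR. Let $v_w:k(w)^*\to{\mathbb Q}$ be its valuation, scaled
so that the smallest value on $\m$ is $1$. With this scaling, the $v_w$ are
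compatible with all morphisms between finite $X$-schemes.
\end{say}

\begin{lem}\label{unit.lem}
Let $W$ be finite over $X$ and $g$ a unit on $W^\circ$.
\begin{enumerate}
\item $v_w(g)=0$ for every closed point $w\in W^\circ$ such that
$\dim\OO_{w,W}>0$.
\item If $v_w(g)=0$ for every closed point $w\in W^\circ$, then a positive
power of $g$ is the restriction of a unit on $W$.
\end{enumerate}
\end{lem}

Proof. In (1) the point $w$ lies on an irreducible component of dimension
$\geq 2$. Both $g$ and $g^{-1}$ extend to the normalization of this component,
so $v_w(g)=0$.

In (2), $g$ and $g^{-1}$ also extend to the normalizations of the
1-dimensional components. So they satisfy monic equations over $A$ on
$\red W^\circ$, and hence on $W^\circ$. Let $R$ be the image of $H^0(W,\OO_W)$
in $H^0(W^\circ,\OO_W)$. Then $R':=R[g,g^{-1}]$ is a finite $A$-module and
$R'/R$ is supported at $\m$. Thus $\m^nR'\subset R$ for some $n$. Every unit of
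the finite dimensional $\Fp$-algebra $R'/\m^{n+1}R'$ has finite order.
Therefore a power of $g$ lies in $1+\m^{n+1}R'\subset 1+\m R$, and so it lifts
to a unit on $W$.\qed

\begin{prop}\label{cover.prop}
Assume that the punctured spectrum of $\hat\OO_{u,X}$ is nonempty and connected
for every closed point $u\in X^\circ$. Then the kernel of
$\pic(X^\circ)\to\pic(Y^\circ)$ is torsion for every finite surjection
$Y\to X$.
\end{prop}

Proof. We may assume that $X^\circ\neq\emptyset$. Then all irreducible
components of $X$ have dimension $\geq 2$. After discarding some components, we
may assume the same for $Y$. Let $L$ be a line bundle on $X^\circ$ and $s$ a
generator of its pull-back to $Y^\circ$.

\medskip
{\it Step 1} (Valuations on the fibers of $L$). Let $u\in X^\circ$ be a closed
point with preimages $y_1,\dots,y_n\in Y^\circ$ and let
$0\neq e\in L\otimes k(u)$. We claim that $v_{y_i}(e/s)$ does not depend on
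$i$.

Let $F_i$ be the trace of the image of $\spec\hat\OO_{y_i,Y}$ on the punctured
spectrum of $\hat\OO_{u,X}$. The $F_i$ are nonempty, closed and they cover a
connected space. So it is enough to compare $y_i$ with $y_j$ when
$F_i\cap F_j\neq\emptyset$. In this case there is a point $w\in Y\times_XY$
over $(y_i,y_j)$ whose local ring has positive dimension. The quotient of the
two pull-backs of $s$ is a unit on $(Y\times_XY)^\circ$, and its valuation at
$w$ is $0$ by (\ref{unit.lem}.1). This proves the claim.

Denote the common value by $v_u(e)$. If $W$ is finite over $X$ and
$w\in W^\circ$ lies over $u$, set $v_w(\alpha e):=v_w(\alpha)+v_u(e)$ for
$\alpha\in k(w)^*$. This extends multiplicatively to the powers of $L$. Call a
generator $e$ of $L^m|_{W^\circ}$ {\it normalized} if $v_w(e)=0$ for every
closed point $w\in W^\circ$. By construction, $s$ is normalized. Powers and
pull-backs of normalized generators are normalized.

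\medskip
{\it Step 2} (Finding generators). We prove by induction on $\dim W$ that, for
every finite $X$-scheme $W$, some $L^m|_{W^\circ}$ with $m>0$ has a normalized
generator. The case $W=X$ gives the proposition. If $\dim W\leq 0$ then
$W^\circ$ is empty.

Assume first that $W$ is normal; we may take it to be integral. If $\dim W=1$
then $W^\circ=\{w\}$, and we rescale a generator of a suitable power of $L$ by
an element of $k(w)^*$. If $\dim W\geq 2$, let $W'$ be a reduced, irreducible
component of $Y\times_XW$ that dominates $W$, say with degree $m$. Since $W$ is
normal, $e:=\operatorname{norm}_{W'/W}(s)$ is a generator of $L^m|_{W^\circ}$.
It is normalized, by (\ref{unit.lem}.1) applied to the unit $e/s^m$ on
$(W')^\circ$.

Next let $W$ be reduced, with normalization $\bar W$ and conductor subschemes
$C\subset W$ and $\bar C\subset\bar W$. Then $\dim C<\dim W$ and
$$
\OO_W=\OO_{\bar W}\times_{\OO_{\bar C}}\OO_C.
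$$
By the normal case and by induction, some $L^m$ has normalized generators $e_1$
on $\bar W^\circ$ and $e_2$ on $C^\circ$. We apply (\ref{unit.lem}.2) to
$e_2/e_1$ on $\bar C^\circ$. After passing to a further power, this quotient is
the restriction of a unit on $\bar C$. The latter lifts to a unit $g$ on the
semilocal scheme $\bar W$. Now $ge_1$ and $e_2$ glue to a normalized generator
on $W^\circ$.

Finally, (\ref{frob.say}) takes us from $\red W$ to $W$.\qed

\begin{say}[Proof of Theorem \ref{ff.thm}]
Since $X$ is excellent, $\hat\OO_{u,X}$ is $S_2$ and of pure dimension
$d-1\geq 2$ for every closed point $u\in X^\circ$. In particular, its punctured
spectrum is connected. So Proposition \ref{cover.prop} settles the case $c=0$.

We continue by induction on $c$. If $c>0$ then $d\geq 4$ and $t:=f_1$ is a
non-zerodivisor. Set $D:=(t=0)$ and let $\bar D$ be the normalization of
$\red D$. Each connected component of $\bar D$ is normal of dimension $d-1$. On
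it, $f_2,\dots,f_c$ define a subscheme of dimension $d-c$ that is covered by
$Y\times_X\bar D$. Thus $L$ is torsion on $\bar D^\circ$ by induction.

Applying (\ref{lift.lem}.3) to the rings $\hat\OO_{u,X}$ for closed points
$u\in D^\circ$, we see that $D$ satisfies the assumption of Proposition
\ref{cover.prop}. So $L$ is torsion on $D^\circ$. By (\ref{frob.say}) it is
torsion on $(t^n=0)\subset X^\circ$ for each $n$. Hence $L$ is torsion by
Theorem \ref{thick.thm}.\qed
\end{say}

\section{Bounded sets of line bundles}\label{bdd.sec}

Here we prove Theorem \ref{bdd.thm}, using the notation of Definition
\ref{pic.defn}. Thus $k$ is algebraically closed and $(A,\m)$ is Henselian and
local, with residue field $k$.

\begin{say}[Ultrapowers]\label{ultra.say}
Fix a nonprincipal ultrafilter ${\mathcal F}$ on ${\mathbb N}$. Write
$A^J:=\prod_{i\in J}A$ for $J\subset{\mathbb N}$ and set
$$
A^*:=\varinjlim_{J\in{\mathcal F}}A^J,\qquad
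K:=\varinjlim_{J\in{\mathcal F}}k^J.
$$
Then $K$ is a field and $A^*$ is a local ring. Products of flat modules over a
Noetherian ring are flat, so $A^*$ is flat over $A$. Since $\m^n$ is finitely
generated and $A/\m^n$ is finite dimensional,
$$
A^*/\m^nA^*=(A/\m^n)\otimes_kK=A_K/\m^nA_K.
\eqno{(\ref{ultra.say}.1)}
$$
In the limit we get a map $\rho:A^*\to\hat A_K$ to the completion of the
Noetherian, Henselian, local ring $A_K$.

The map $\rho$ is surjective. Indeed, an element of $\hat A_K$ is a series
$\sum_n\rho(b_n)$, where $b_n$ is represented by a sequence $(b_{n,i})_i$ with
$b_{n,i}\in\m^n$. It is the image of the sequence
$\bigl(\sum_{n\leq i}b_{n,i}\bigr)_i$.
\end{say}

\begin{lem}\label{ultra.lem}
The pull-back $\rho^*:\pic(U_{A^*})\to\pic(U_{\hat A_K})$ is injective.
\end{lem}

Proof. Set $I:=\ker\rho$. Both $A^*$ and $\hat A_K$ are flat over $A$. Hence
$I$ is flat over $A$, and $I/\m^nI=0$ for every $n$ by (\ref{ultra.say}.1). For
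$j>0$ every element of $H^j(U,\OO_U)$ is killed by a power of $\m$, thus
$$
H^j(U_{A^*},\tilde I)=H^j(U,\OO_U)\otimes_AI=0.
$$
A vector bundle $E$ on the quasi-affine scheme $U_{A^*}$ sits in an exact
sequence of vector bundles $0\to E'\to\OO^r\to E\to 0$. Therefore
$$
H^j(U_{A^*},E\otimes\tilde I)\cong H^{j+1}(U_{A^*},E'\otimes\tilde I)
\quad\mbox{for } j>0.
$$
Since $U_{A^*}$ is covered by $\dim A$ affine open sets, descending induction
on $j$ shows that these groups vanish for all $E$ and all $j>0$. In particular,
every section of $\rho^*E$ lifts to $E$.

For a line bundle $E$ we conclude that $\tr(E)$ maps onto $\tr(\rho^*E)$. If
$\rho^*E$ is trivial then $\tr(E)$ contains a unit, so $E$ is trivial by
(\ref{tr.defn}.2).\qed

\begin{say}[Proof of Theorem \ref{bdd.thm}]
Assume (1). A finite union of components is of finite type, so there is one
family $M$, over some $\spec R$, that has every $L\in\Sigma$ as a member. By
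(\ref{tr.defn}.1), $\tr(M)$ contains some $\m^N$. By restricting sections, so
does each $\tr(M_\lambda)$.

Assume (2). It is enough to show that, for any sequence $L_i\in\Sigma$,
infinitely many of the $L_i$ lie in one component.

\medskip
{\it Step 1} (One line bundle for the whole sequence). Set
$r:=\dim_kA/\m^{N+1}$. Then $\tr(L_i)/\m\tr(L_i)$ has dimension $\leq r$, so
$\tr(L_i)$ is generated by $r$ products $s_1s'_1,\dots,s_rs'_r$. The matrix
$\phi_i:=(s'_as_b)_{a,b}$ has entries in $A$ and it factors as
$$
\phi_i:\OO_U^r\twoheadrightarrow L_i\hookrightarrow\OO_U^r.
$$
Together the $\phi_i$ form an $r\times r$ matrix $\phi$ over $A^{\mathbb N}$.
Its $2\times 2$ minors vanish and its entries generate an ideal that contains
$\m^N$. Thus the image of $\phi$ on $U_{A^{\mathbb N}}$ is a line bundle
${\mathcal L}$, whose restriction to the $i$th factor is $L_i$.

\medskip
{\it Step 2} (An algebraic family). By Theorem \ref{elkik.thm}, the pull-back
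of ${\mathcal L}$ to $U_{\hat A_K}$ comes from $U_{A_K}$. The ring $A_K$ is the
direct limit of the $A_R$, where $R$ runs through the finitely generated
$k$-subalgebras of $K$. So this pull-back comes from a line bundle $M$ on some
$U_{A_R}$. This is a family over the integral scheme $T:=\spec R$.

Since $R$ is finitely presented, the inclusion $R\subset K$ lifts to a map
$R\to k^J$ for some $J\in{\mathcal F}$. Its components are points
$\lambda_i\in T(k)$ for $i\in J$.

\medskip
{\it Step 3} (Comparison). The $\lambda_i$ define a map $\psi:A_R\to A^J$. The
composite $A_R\to A^J\to A^*\to\hat A_K$ is the natural map, since this holds
modulo every $\m^n$. Thus ${\mathcal L}$ and $\psi^*M$ become isomorphic on
$U_{\hat A_K}$. By Lemma \ref{ultra.lem} they are isomorphic on $U_{A^*}$,
hence already on $U_{A^{J'}}$ for some $J'\in{\mathcal F}$ contained in $J$.
Therefore $L_i\cong M_{\lambda_i}$ for every $i$ in the infinite set $J'$.
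These lie in one component by (\ref{pic.defn}.1).

\medskip
The last assertion of the theorem follows, since $L\in\piclt(x,X)$ iff
infinitely many of the $L^i$ lie in a finite union of components.\qed
\end{say}

\section{Lifting from a special fiber}\label{lift.sec}

\begin{prop}\label{dvr.prop}
Let $V$ be a DVR and ${\mathcal X}\to\spec V$ a flat morphism of finite type
with a section $\sigma$. Assume that both fibers are $S_2$ and of pure
dimension $d\geq 3$. Let $(B_0,\m_0)$ and $(B_g,\m_g)$ be the local rings of
the special and of the generic fiber along $\sigma$.

Then there is an $N$ with the following property. If a line bundle $L$ on
${\mathcal X}\setminus\sigma$ is trivial on the punctured spectrum of $B_0$,
then its restriction $L_g$ to the punctured spectrum of $B_g$ satisfies
$\m_g^N\subset\tr(L_g)$.
\end{prop}

Proof. Let $t\in V$ be a uniformizer, $B$ the local ring of ${\mathcal X}$ at
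the closed point of $\sigma$ and $\pp\subset B$ the ideal of $\sigma$. Thus
$B/\pp=V$, $B/tB=B_0$ and $B_\pp=B_g$. The ring $B$ is $S_2$ and of pure
dimension $d+1$. Set $W:=\spec B\setminus V(\pp)$ and let $W_0\subset W$ be the
punctured spectrum of $B_0$.

By Theorem \ref{finite.thm}, $h:=\ell\bigl(H^1(W_0,\OO_{W_0})\bigr)$ is finite
and $H:=H^1(W,L)$ is a finite $B$-module supported on $V(\pp)$. So $H$ is a
finite $V$-module, which implies that $\ell(H[t])\leq\ell(H/tH)$. A
trivialization of $L|_{W_0}$ gives an exact sequence
$$
H^0(W,L)\to B_0\to H\stackrel{t}{\to}H\to H^1(W_0,\OO_{W_0}).
$$
The image of the first map is thus an ideal of colength
$\ell(H[t])\leq\ell(H/tH)\leq h$, so it contains $\m_0^h$. The same holds for
$L^{-1}$. Hence the image of $\tr(L)\subset B$ in $B_0$ contains $\m_0^{2h}$.

By (\ref{tr.defn}.1), $B/\tr(L)$ is a finite $V$-module. We have just seen that
its special fiber has dimension at most $N:=\ell(B_0/\m_0^{2h})$. So its
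generic fiber, which is $B_g/\tr(L_g)$ by (\ref{tr.defn}.3), also has dimension
at most $N$. Thus $\m_g^N\subset\tr(L_g)$.\qed

\begin{say}[Proof of Theorem \ref{main.thm}]
The inclusion $\supset$ holds since $r^X_Y$ is a homomorphism of group schemes.
We prove the other one.

\medskip
{\it Step 0} (Reductions). The assumptions are preserved by extensions of $k$
and the conclusion can be checked after such an extension, one point of $x$ at
a time. So we may assume that $k$ is algebraically closed, $x$ is a single
point, $X$ is affine and of finite type, $\dim X=d$ and $Z=(f_1=\cdots=f_c=0)$
has dimension $d-c\geq 3$.

Both sides are unions of connected components, so it is enough to consider a
$k$-point $L$ of $\picls(x,X)$ such that $\pi^*L\in\piclt(y,Y)$. After
replacing $X$ by an \'etale neighborhood of $x$, we may assume that $L$ is a
line bundle on $X\setminus\{x\}$. After replacing $L$ by a power, we may assume
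that $\pi^*L\in\piclo(y,Y)$. By (\ref{pic.defn}.2), at each point $y_j$ of $y$
there is a family $M$ over an integral scheme $T_j$ and an isomorphism
$$
\pi^*L\cong M_{\lambda}\otimes M_{\lambda'}^{-1}.
\eqno{(**)}
$$
The family is defined on a punctured \'etale neighborhood of
$\{y_j\}\times T_j$ in $Y\times T_j$, and the isomorphism on a punctured
\'etale neighborhood of $y_j$ in $Y$.

\medskip
{\it Step 1} (Choosing a model). All these data are of finite presentation. So
they have a model over an integral scheme $S$ of finite type over
${\mathbb Z}$, whose function field $F$ is a subfield of $k$. The points
$x,y_j,\lambda,\lambda'$ become sections. By \cite[IV.8--9]{EGA} and generic
flatness, after shrinking $S$ we may assume the following.
\begin{enumerate}
\item $X_S$ is flat over $S$ and its fibers are $S_2$ of pure dimension $d$.
The fibers of $Z_S$ have dimension $d-c$.
\item $Y_S\to X_S$ is finite and its image contains the support of $Z_S$. The
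preimage of the section $x_S$ is supported on the sections $y_{j,S}$.
\item The fibers of $Y_S$ are $S_2$ of pure dimension $\geq 3$, and those of
the $T_{j,S}$ are geometrically integral.
\end{enumerate}

\medskip
{\it Step 2} (One closed fiber). Pick a closed point $\xi\in S$. Its residue
field is finite; let $\bar\xi=\spec\Fp$ be a geometric point over it. By $(**)$
and (\ref{pic.defn}.1), the pull-back of $L_{\bar\xi}$ lies in
$\piclo(y_{\bar\xi},Y_{\bar\xi})$. So it is torsion by (\ref{pic.defn}.3).

Theorem \ref{ff.thm} now shows that some $L_{\bar\xi}^m$ with $m>0$ is trivial
on the punctured spectrum of $\hat\OO_{x_{\bar\xi},X_{\bar\xi}}$. By
(\ref{tr.defn}.2--3) and faithful flatness, $L_\xi^m$ is trivial on the
punctured spectrum of $\OO_{x_\xi,X_\xi}$.

\medskip
{\it Step 3} (The generic fiber). If $S=\{\xi\}$ then $L$ is torsion and we are
done. Otherwise there is a DVR $V$ with fraction field $F$ that dominates
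$\OO_{\xi,S}$ \cite[II.7.1.7]{EGA}. Apply Proposition \ref{dvr.prop} to
$X_S\times_S\spec V$ and the line bundles $L_S^{mi}$. Then extend the ground
field from $F$ to $k$ and Henselize, using (\ref{tr.defn}.3). We get an $N$
such that
$$
\m^N\subset\tr(L^{mi})\quad\mbox{for every } i\in{\mathbb Z}.
$$
Thus $L\in\piclt(x,X)$ by Theorem \ref{bdd.thm}.\qed
\end{say}

\section{Open problems}

\subsection*{Arbitrary bounded sets}
The reduction modulo $p$ handles the powers of one line bundle at a time. By
Theorem \ref{bdd.thm}, the following asks whether $r^X_Y$ is of finite type.

\begin{ques}
In the setting of Theorem \ref{main.thm}, with $k$ algebraically closed, is the
colength of $\tr(L)$ bounded in terms of the colength of $\tr(\pi^*L)$?
\end{ques}

\subsection*{Excellent schemes}
Trace ideals need neither a ground field nor a Picard scheme. This suggests a
variant of the conjectures in \cite[Sec.12]{Kol14}.

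\begin{ques}
Does Theorem \ref{main.thm} hold for excellent schemes, if $\piclt$ is defined
as the group of those $L$ for which the ideals $\tr(L^i)$ have bounded
colength?
\end{ques}

\end{document}
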